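\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Thin-shell wormholes from fluid stars:\\ a sharp criterion for radial stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
This paper determines which relativistic stars yield thin-shell wormholes that are stable to linearized radial perturbations. The shell obeys $\mathcal{P}=\omega\sigma$, and the shell, the stellar fluid and the metric are perturbed together. Under mild conditions on the stellar matter, a stable throat exists if and only if the original star is radially stable and its central pressure exceeds one third of its central energy density. The stable throat radii then form a single interval $(0,a_*)$ inside the star. An explicit family of causal stars is shown to meet both requirements. The shell has to be impermeable: if the fluid can stream through it, every throat is unstable. The stability region of the Hayward model, previously sampled at selected parameter values, is also found exactly.
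\end{abstract}

\section{Introduction}

A traversable wormhole in general relativity requires matter that violates the null energy condition \cite{MT88}. Visser's cut-and-paste construction \cite{mV89} confines this matter to a thin shell, whose radial stability was analyzed by Poisson and Visser \cite{PV95}. If the surface pressure and energy density satisfy $\mathcal{P}=\omega\sigma$, wormholes cut from the Schwarzschild spacetime are unstable \cite{pK10,vV15}.

Kuhfittig \cite{pK17} proposed using compact stellar objects instead. His model was the Hayward metric \cite{sH06}, whose black-hole branch had been considered in Refs.~\cite{HOH,SM}. From selected parameter values he concluded that stable throats appear once the horizons are gone, and he suggested that neutron stars could support them. In that paper the shell moves through a fixed static geometry. The same is true of the general criteria in Refs.~\cite{GLV,TK} and of recent applications such as Ref.~\cite{LR26}. Inside an actual star, however, a moving shell sets the fluid in motion.

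The motion of the fluid has been included for a different model, a neutron star whose central wormhole is held open by a ghost scalar field \cite{DFKK11}. Those configurations turned out to be radially unstable \cite{DFKK13,DFKK14}. A recent study of related systems \cite{star25} leaves the stress-energy of the scalar fields unperturbed. Pulsations of ordinary stars containing thin shells were treated by Pereira and Rueda \cite{PR15}.

Our goal is to solve the coupled problem for a thin-shell throat, without choosing a particular stellar equation of state. The main result, Theorem~\ref{T:main}, says that a stable throat exists precisely when the star is radially stable and its central pressure and density satisfy
\[
p_c>\rho_c/3 .
\]
The tools are classical: Chandrasekhar's pulsation equation \cite{sC64}, Buchdahl's inequality \cite{hB59}, and the Riccati--Picone method of Sturm--Liouville theory. Throughout, $G=c=1$, and stability means linear stability under spherically symmetric perturbations.

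\section{Thin-shell construction with matter in the bulk}

We start from the line element
\begin{equation}\label{E:line}
ds^2=-e^{2\Phi(r)}dt^2+\frac{dr^2}{f(r)}+r^2d\Omega^2,
\qquad f=1-\frac{2m(r)}{r},
\end{equation}
and join two copies of the region $r\ge a_0$ along their boundaries. When the configuration is disturbed, the throat has radius $a(\tau)$, where $\tau$ is its proper time, and the two sides $\pm$ need not remain static or identical.

Let $m_\pm$ be the Misner--Sharp masses at the shell, let $\Gamma_\pm=(1+\dot a^2-2m_\pm/a)^{1/2}$, and let $A_\pm$ be the acceleration of the shell along the normal pointing into each side. The Lanczos equations \cite{mV89,PV95} are
\begin{equation}\label{E:Lanczos}
\Gamma_++\Gamma_-=-4\pi a\sigma,\qquad A_++A_-=4\pi(\sigma+2\mathcal{P}).
\end{equation}
On the two-dimensional space of symmetry orbits, Einstein's equations give
\[
\nabla_i\nabla_jr=\frac{m}{r^2}g_{ij}-4\pi r\,(T_{ij}-g_{ij}T^k{}_k).
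\]
Contracting twice with the velocity of the shell, we get
\begin{equation}\label{E:acc}
\Gamma_\pm A_\pm=\ddot a+\frac{m_\pm}{a^2}+4\pi a\,T^\perp_\pm,
\end{equation}
where $T^\perp$ is the bulk stress normal to the shell. The shell absorbs no bulk matter, so
\begin{equation}\label{E:cons}
\dot\sigma=-2(\sigma+\mathcal{P})\,\dot a/a .
\end{equation}

Write $x=r\Phi'$. A static shell has $A_\pm=x\sqrt f/a_0$, and Eq.~(\ref{E:Lanczos}) yields
\begin{equation}\label{E:static}
\sigma_0=-\frac{\sqrt{f(a_0)}}{2\pi a_0},\qquad
\omega=\frac{\mathcal{P}_0}{\sigma_0}=-\frac{1+x(a_0)}{2}.
\end{equation}
As in Ref.~\cite{pK17}, the choice of $a_0$ fixes $\omega$, which is held constant during the motion.

\section{The Hayward spacetime}

In this section only, $m>0$ is a constant and
\[
e^{2\Phi}=f=1-\frac{2mr^2}{r^3+C},\qquad C=2ml^2>0 .
\]
The throat lies outside all horizons. The radial pressure is minus the energy density, so no energy flows into a moving shell, and we can keep the bulk fixed as in Ref.~\cite{pK17}.

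Put $u=rf'/f$. For $\mathcal{P}=\omega\sigma$, Eqs.~(\ref{E:Lanczos}), (\ref{E:cons}) and (\ref{E:static}) give $\dot a^2+V(a)=0$ with
\[
V(a)=f(a)-f(a_0)\left(\frac{a}{a_0}\right)^{u(a_0)},\qquad
V''(a_0)=\frac{f(a_0)\,u'(a_0)}{a_0}.
\]
The stability condition $V''(a_0)>0$ is therefore $u'(a_0)>0$. Here
\[
u=\frac{2mr^2(r^3-2C)}{f\,(r^3+C)^2},\qquad
u'=\frac{2mr\,(-r^9+12Cr^6-18mCr^5+9C^2r^3-4C^3)}{f^2(r^3+C)^4}.
\]

\begin{theorem}\label{T:Hayward}
With $w=a_0^3/(2ml^2)$, the Hayward wormhole is stable if and only if
\begin{equation}\label{E:Hayward}
F(w):=\frac{-w^3+12w^2+9w-4}{w^{5/3}}>18\left(\frac{m^2}{2l^2}\right)^{1/3}.
\end{equation}
No throat is stable for $l^2/m^2\le16/27$. For $l^2/m^2>16/27$, the stable radii form one bounded open interval containing $(4ml^2)^{1/3}$.
\end{theorem}

\begin{proof}
Inequality (\ref{E:Hayward}) restates $u'(a_0)>0$. The function $F$ tends to $-\infty$ at $0$ and at $\infty$, and
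\[
F'(w)=-\tfrac23w^{-8/3}(w-2)(2w^2-2w+5).
\]
So its only critical point is the maximum $F(2)=54/2^{5/3}$. This value exceeds the right side of (\ref{E:Hayward}) exactly when $l^2/m^2>16/27$.
\end{proof}

On the stable interval $\omega=-\frac12-\frac u4$ decreases, and it equals $-\frac12$ at $w=2$. The additional requirement $\omega<0$ of Ref.~\cite{pK17} thus leaves a subinterval that still contains $w=2$.

\section{Extending the analysis to fluid stars}

\subsection{The star}

Now let (\ref{E:line}) describe a perfect-fluid star with a regular center, a finite radius $R$, and a Schwarzschild exterior, with $f>0$ throughout. The energy density $\rho$ and pressure $p$ are continuous on $[0,R]$ and $C^1$ on $[0,R)$, and $p(R)=0$. The adiabatic index $\gamma$ is continuous on $[0,R)$. We make two assumptions.
\begin{itemize}
\item[(H1)] In the star, $0<p\le\rho$, the density is nonincreasing, and $\gamma$ has a positive lower bound. Also $p/\rho\to0$ as $r\to R$.
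\item[(H2)] The region where $3p>\rho$ is either empty or a central ball. In this region $p/\rho$ is nonincreasing in $r$ and $\gamma\ge1$.
\end{itemize}
For a barotropic fluid, (H2) holds provided that $dp/d\rho\ge p/\rho$ whenever $3p\ge\rho$. It places no restriction on the softer matter of a crust.

It is convenient to use $D=r\,d/dr$ and the dimensionless variables
\[
\mu=\frac mr,\qquad \varepsilon=4\pi r^2\rho,\qquad q=4\pi r^2p,\qquad n=-\frac{Dp}{p}.
\]
The Tolman--Oppenheimer--Volkoff equations become
\begin{equation}\label{E:TOV}
x=\frac{\mu+q}{f},\qquad n=\frac{(\varepsilon+q)x}{q},\qquad
D\mu=\varepsilon-\mu,\qquad Dq=(2-n)q,
\end{equation}
with $f=1-2\mu$. By (H1),
\begin{equation}\label{E:order}
q\le\varepsilon\le3\mu .
\end{equation}

We also need Buchdahl's inequality \cite{hB59} in a local form. The field equations imply
\[
\bigl[r^{-1}f^{1/2}(e^\Phi)'\bigr]'=f^{-1/2}e^\Phi(m/r^3)'\le0 ;
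\]
see Sec.~6.2 of Ref.~\cite{Wald}. This bounds $(e^\Phi)'(s)$ from below for $s\le r$. Integrating over $s$ and using $f(s)\le1-2\mu(r)s^2/r^2$, we find $1-E\ge x/(1+f^{-1/2})$, where $E=e^{\Phi(0)-\Phi(r)}$. Since $1/f\le1+2x$, it follows that
\begin{equation}\label{E:Buchdahl}
f^{-1/2}\le\sqrt{1+2x}\le3-2E,\qquad\text{and hence}\qquad\mu<4/9 .
\end{equation}

\subsection{The coupled perturbations}

Let $\xi$ be the Lagrangian change in the areal radius of a fluid element, and let $\zeta=r^2e^{-\Phi}\xi$. On either side of the throat, adiabatic perturbations obey Chandrasekhar's equation \cite{sC64}. In the form given in Chapter~26 of Ref.~\cite{MTW}, it reads
\begin{equation}\label{E:puls}
W\zeta_{tt}=(\Pi\zeta')'+Q\zeta .
\end{equation}
In our variables,
\begin{gather*}
\Pi=rN\gamma q,\qquad Q=\frac{NS}{r},\qquad W=\frac{rN(\varepsilon+q)}{fe^{2\Phi}},\\
N=\frac{e^{3\Phi}}{4\pi r^5\sqrt f},\qquad
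S=(\varepsilon+q)\left(x^2+4x-\frac{2q}{f}\right)
=\frac{\varepsilon+q}{f}\,(fx^2+4\mu+2q).
\end{gather*}
Observe that $Q>0$ and
\begin{equation}\label{E:DN}
DN/N=-5+2x+(\varepsilon+q)/f .
\end{equation}
The Lagrangian changes of pressure and mass are
\begin{equation}\label{E:Delta}
\Delta p=-\gamma p\,r^{-2}e^\Phi\zeta',\qquad \Delta m=-4\pi r^2p\,\xi .
\end{equation}
At the free surface $\Delta p=0$, that is, $\Pi\zeta'\to0$.

As usual, we have held fixed the conserved masses of the two ends. Changing them adds only time-independent source terms. The time derivative of such a perturbation obeys the equations considered here, so no growing mode is lost.

Until Sec.~\ref{S:other} the shell is impermeable, which means that
\[
\xi_+(a_0)=\xi_-(a_0)=\alpha:=a-a_0 .
\]
Every perturbation is the sum of an even and an odd part under exchange of the two sides. For the odd part, $\alpha$ and $\delta\sigma$ vanish, and the linearization of Eq.~(\ref{E:Lanczos}) holds identically. Its boundary condition is $\zeta(a_0)=0$.

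For the even part, Eqs.~(\ref{E:cons}), (\ref{E:static}) and (\ref{E:Delta}) show that $\Gamma$ and $a\sigma$ both change by the fraction $x\alpha/a_0$. So the first Lanczos equation holds. By Eq.~(\ref{E:acc}), the second is the linearization of
\begin{equation}\label{E:motion}
\ddot a+\frac{m}{a^2}+4\pi ap=-4\pi^2a\,\sigma(\sigma+2\mathcal{P}).
\end{equation}
The left side changes by $\ddot\alpha-2\mu\alpha/a_0^2+4\pi a_0\Delta p$. For the right side, let us briefly allow any barotropic shell and put $\eta=1+2\,d\mathcal{P}/d\sigma$. Since $\sigma_0+2\mathcal{P}_0=-x\sigma_0$ and $a_0\,\delta\sigma=-(1-x)\sigma_0\alpha$, we have
\[
\delta[a\sigma(\sigma+2\mathcal{P})]=-\sigma_0^2\,[x+(1-x)(\eta-x)]\,\alpha .
\]
Consequently
\begin{equation}\label{E:shell}
\ddot\alpha+\frac{\kappa}{a_0^2}\,\alpha+4\pi a_0\Delta p=0,
\qquad \kappa=-2\mu-f\,(x^2-\eta x+\eta).
\end{equation}
For $\mathcal{P}=\omega\sigma$ we have $\eta=-x$, so that
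\begin{equation}\label{E:kappa}
\kappa=q-\mu-2fx^2 .
\end{equation}
We regard $\kappa$ as a function of $r$. Eliminating $\alpha$ and $\Delta p$ from Eq.~(\ref{E:shell}) gives the even boundary condition
\begin{equation}\label{E:bc}
\Pi\zeta'=N\left(a_0^2e^{-2\Phi}\zeta_{tt}+\kappa\zeta\right)\qquad\text{at }r=a_0 .
\end{equation}

Equations (\ref{E:puls}) and (\ref{E:bc}) conserve $\mathcal{K}[\zeta_t]+\mathcal{E}[\zeta]$, where
\begin{align*}
\mathcal{K}[\zeta]&=\int_{a_0}^RW\zeta^2\,dr+\left(Nr^2e^{-2\Phi}\zeta^2\right)(a_0),\\
\mathcal{E}[\zeta]&=\int_{a_0}^R(\Pi\zeta'^2-Q\zeta^2)\,dr+\left(N\kappa\zeta^2\right)(a_0).
\end{align*}
Although $\sigma_0<0$, the kinetic form $\mathcal{K}$ is positive. Call $\zeta$ \emph{admissible} if $\int(\Pi\zeta'^2+W\zeta^2)\,dr<\infty$. Since $Q/W$ is bounded, $\mathcal{E}$ is closed and bounded below on the admissible functions. It defines an operator $L$, self-adjoint with respect to $\mathcal{K}$, such that $\zeta_{tt}=-L\zeta$. The free-surface condition is its natural boundary condition at $R$.

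The spectrum of $L$ is discrete. Indeed, near $R$ both $W$ and $Q$ are comparable to $-p'$, while $\Pi\ge\text{const}\cdot p$ and $p/p'\to0$. Given $\delta>0$, choose $r_1$ so that $p\le-\delta p'$ on $[r_1,R)$. If $\psi(r_1)=0$, integration by parts and the Cauchy--Schwarz inequality give
\[
\int_{r_1}^R(-p')\psi^2\,dr\le4\delta\int_{r_1}^Rp\,\psi'^2\,dr .
\]
Together with compactness on $[a_0,r_1]$, this shows that the admissible functions embed compactly in the space with norm $\mathcal{K}^{1/2}$.

We call the wormhole \emph{stable}, \emph{marginal} or \emph{unstable} according as the lowest eigenvalue of $L$ is positive, zero or negative. In the first case the energy bounds every perturbation for all time, and in the last there is an exponentially growing mode. The odd modes cannot have a lower eigenvalue, since their forms are the restrictions of $\mathcal{K}$ and $\mathcal{E}$ to $\zeta(a_0)=0$.

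The original star is called stable if it satisfies Chandrasekhar's criterion
\[
\mathcal{E}_\star[\zeta]=\int_0^R(\Pi\zeta'^2-Q\zeta^2)\,dr>0
\]
for every nonzero $\zeta$ that is admissible on $(0,R)$. Near the center $\Pi$, $Q$ and $W$ are comparable to $r^{-2}$. Such functions therefore vanish at $r=0$, and the Cauchy--Schwarz inequality gives $\zeta^2=o(r^3)$.

\subsection{An exact test}

For a function $y(r)$, define
\begin{align}
\mathcal{R}[y]&=\frac rN\left[(Ny)'+Q+\frac{(Ny)^2}{\Pi}\right]\notag\\
&=Dy+S-y\left(5-2x-\frac{\varepsilon+q}{f}\right)+\frac{y^2}{\gamma q}.\label{E:R}
\end{align}
Picone's identity then reads
\begin{equation}\label{E:Picone}
\Pi\zeta'^2-Q\zeta^2=(Ny\zeta^2)'+\Pi\left(\zeta'-\frac{Ny}{\Pi}\zeta\right)^2-\frac Nr\,\mathcal{R}[y]\,\zeta^2 .
\end{equation}
If $y=O(p)$ and $\zeta$ is admissible, integrating this identity leaves no boundary term at $R$. The reason is that $\int(-p')\zeta^2dr$ converges while $\int(-p'/p)\,dr$ diverges, so $p\zeta^2\to0$ along a sequence. If $y=O(r^2)$, there is no boundary term at the center either.

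Let $z$ be the solution of $\mathcal{R}[z]=0$ defined by
\begin{equation}\label{E:z}
Nz=\int_r^R\left[Q+\frac{(Nz)^2}{\Pi}\right]dr .
\end{equation}
Near $R$ the right side is a contraction on a set of the form $|Nz|\le\text{const}\cdot p$, so $z$ exists there and is $O(p)$. The product $Nz$ is positive and grows inward. Let $(r_0,R)$ be the maximal interval of existence. If $r_0>0$, then $z\to\infty$ as $r\downarrow r_0$, and we set $z=\infty$ for $r\le r_0$.

The function $\zeta_0=\exp\int(Nz/\Pi)\,dr$ is positive, increasing and bounded on $(r_0,R)$. It is the static solution of Eq.~(\ref{E:puls}) that satisfies the surface condition.

\begin{lemma}\label{L:test}
A throat at $a_0<R$ is stable, marginal or unstable according as $\kappa(a_0)$ is greater than, equal to or less than $z(a_0)$.
\end{lemma}

\begin{proof}
For $a_0>r_0$, Eq.~(\ref{E:Picone}) gives
\[
\mathcal{E}[\zeta]=\int_{a_0}^R\Pi\left(\zeta'-\frac{\zeta_0'}{\zeta_0}\zeta\right)^2dr+\left[N(\kappa-z)\zeta^2\right](a_0).
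\]
The integral vanishes exactly for multiples of $\zeta_0$, and the assertion follows. For $a_0\le r_0$, choose $b>r_0$ and take $\zeta=1$ on $[a_0,b]$ and $\zeta=\zeta_0/\zeta_0(b)$ beyond $b$. Then $\mathcal{E}\le(N\kappa)(a_0)-(Nz)(b)$, which is negative for $b$ close to $r_0$.
\end{proof}

For $a_0\ge R$ no fluid remains, and Eq.~(\ref{E:shell}) holds with $q=\Delta p=0$ and $\kappa<0$. This is the Schwarzschild instability of Ref.~\cite{pK10}. In particular, a throat just above the surface of a neutron star, as contemplated in Ref.~\cite{pK17}, is unstable if the exterior is a vacuum.

\section{Stable solutions; neutron stars}

Near the center, Eq.~(\ref{E:kappa}) gives
\begin{equation}\label{E:center}
\kappa=4\pi r^2\left(p_c-\tfrac13\rho_c\right)+o(r^2),
\end{equation}
which is the origin of the threshold. To handle throats of every size, we will show that $\kappa-z$ can cross zero in only one direction. This takes three lemmas.

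\begin{lemma}\label{L:lower}
We have $z>4q^2$ on $(0,R)$.
\end{lemma}

\begin{proof}
Equations (\ref{E:TOV}) and (\ref{E:DN}) give
\begin{align*}
\frac{rf}{N}\left[Q+(4Nq^2)'\right]
&=fS-4q\left[q+(\varepsilon-q)(2\mu+q)\right]\\
&=2q(fx^2+4\mu)+(\varepsilon-q)\left[fx^2+2(2\mu+q)(1-2q)\right].
\end{align*}
By (\ref{E:order}), $0<f\le1-2q/3$, and so $fx^2=(\mu+q)^2/f\ge3q(2\mu+q)/(3-2q)$. The last square bracket is therefore at least
\[
(2\mu+q)\,\frac{8q^2-13q+6}{3-2q}>0 .
\]
Hence $Q+(4Nq^2)'>0$, and Eq.~(\ref{E:z}) yields $Nz\ge\int_r^RQ\,dr>4Nq^2$.
\end{proof}

\begin{lemma}\label{L:core}
At any radius $b<R$ where $\kappa>4q^2$,
\begin{equation}\label{E:core}
3p>\rho,\qquad \mu<\frac1{32},\qquad n\le\frac{8\mu}{f}<\frac4{15},\qquad \varepsilon\ge(3-n)\mu .
\end{equation}
\end{lemma}

\begin{proof}
At $b$ we have $q-\mu>2(\mu+q)^2+4q^2$. With $s=q/\mu$, this says
\[
\mu<\frac{s-1}{6s^2+4s+2}<\frac1{32},
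\]
where the last step uses $6s^2-28s+34>0$. Also $q>\mu\ge\varepsilon/3$ at $b$. By (H2), $\varepsilon<3q$ on all of $(0,b]$, and $\varepsilon/q$ is nondecreasing there. On this interval we thus have
\begin{equation}\label{E:nbound}
\frac{D\varepsilon}{\varepsilon}\ge2-n,\qquad
fn=4\mu+\frac43\varepsilon-\frac{(3q-\varepsilon)(3\mu-q)}{3q}\le4\mu+\frac43\varepsilon .
\end{equation}
In view of (\ref{E:order}), this proves the first three assertions.

Next we show that $\varepsilon>\mu$ on $(0,b]$. This holds at $b$, and it holds near the center, where $\varepsilon/\mu\to3$. Suppose it fails, and let $b_1<b$ be the largest radius with $\varepsilon=\mu$. Then $\mu(b_1)<\mu(b)<1/32$. By (\ref{E:nbound}), $D(\varepsilon-\mu)=D\varepsilon>0$ at $b_1$. So there is an interval $(b_0,b_1)$ on which $\varepsilon<\mu$, with equality at $b_0>0$. At $b_0$ we must have $D\varepsilon\le0$, and (\ref{E:nbound}) forces $\mu(b_0)\ge3/14$.

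On $[b_0,b_1]$ put
\[
v=\varepsilon/\mu\le1,\qquad H=v\,(\mu f)^3,\qquad H_*=\tfrac14\left(\tfrac4{81}\right)^3 .
\]
By (\ref{E:Buchdahl}), $\mu f\ge4/81$ wherever $\mu\ge3/14$. Therefore $H(b_0)>H_*$, whereas $H(b_1)<(15/512)^3<H_*$. On the other hand, (\ref{E:TOV}) and (\ref{E:nbound}) give
\[
\frac f2\,\frac{DH}{H}\ge\mu+v\left(1-\frac{17}{3}\mu\right).
\]
The right side is linear in $v$ and positive at $v=0$. If $\mu\le3/14$, it is nonnegative at $v=1$. If $\mu>3/14$ and $H\le H_*$, then $v\le1/4$, and its value at $v=1/4$ is $\frac14-\frac5{12}\mu>0$. So $DH\ge0$ wherever $H\le H_*$, and $H$ cannot pass from above $H_*$ to below it. This is a contradiction.

It follows that $\mu$ increases on $(0,b]$. Then $\mu<1/32$ and $n<4/15$ on the whole interval, so $q$ increases as well. Hence so do $x$ and $n=(1+\varepsilon/q)x$. Now (\ref{E:nbound}) gives $\varepsilon(r)\le\varepsilon(b)(r/b)^{2-n(b)}$, and
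\[
b\,\mu(b)=\int_0^b\varepsilon\,dr\le\frac{b\,\varepsilon(b)}{3-n(b)} .\qedhere
\]
\end{proof}

\begin{lemma}\label{L:cross}
Wherever $\kappa>4q^2$, we have $\mathcal{R}[\kappa]<0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:core}, $D\mu\ge(2-n)\mu>0$. Since $Dq=(2-n)q$ and $fx^2=(\mu+q)^2/f$, we get $D(fx^2)\ge2(2-n)fx^2$. Therefore $D\kappa\le(2-n)(\kappa-2fx^2)$, and
\[
\mathcal{R}[\kappa]\le S-2(2-n)fx^2-\kappa B,\qquad
B=3+n-2x-\frac{\varepsilon+q}{f}-\frac{\kappa}{\gamma q}.
\]
From (\ref{E:order}), (\ref{E:core}) and (H2),
\[
2x\le n<4x,\qquad f>\frac{15}{16},\qquad
\frac{\varepsilon+q}{f}<\frac15,\qquad
\frac{\kappa}{\gamma q}<\frac{q-\mu}{q}\le\frac23 .
\]
Thus $B>32/15$ and $f\kappa B>8q^2$. Using $\varepsilon\le3\mu$ and $n<4x$, we obtain
\begin{align*}
f\,\mathcal{R}[\kappa]&<(3\mu+q)(fx^2+4\mu+2q)-4(\mu+q)^2+8fx^2(\mu+q)-8q^2\\
&=(11\mu+9q)fx^2-2(q-\mu)(4\mu+5q).
\end{align*}
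This is negative, because $\kappa>0$ means $fx^2<(q-\mu)/2$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{T:main}
Consider a star satisfying \textup{(H1)} and \textup{(H2)}, and an impermeable shell with $\mathcal{P}=\omega\sigma$.
\begin{itemize}
\item[\textup{(a)}] If the star is stable and $p_c>\rho_c/3$, then $\kappa=z$ has exactly one root $a_*$ in $(0,R)$. The wormhole is stable for $0<a_0<a_*$, marginal for $a_0=a_*$, and unstable for $a_0>a_*$.
\item[\textup{(b)}] If the star is not stable, or if $p_c\le\rho_c/3$, then the wormhole is unstable for every $a_0>0$.
\item[\textup{(c)}] At every stable throat, $3p>\rho$, $\;2m/a_0<1/16$, and $-17/30<\omega<-1/2$.
\end{itemize}
\end{theorem}

\begin{proof}
At a zero of $\kappa-z$, Lemma~\ref{L:lower} gives $\kappa>4q^2$. Lemma~\ref{L:cross} then gives
\[
D(\kappa-z)=\mathcal{R}[\kappa]-\mathcal{R}[z]<0 .
\]
So there is at most one zero. If $\kappa\ge z$ at some radius $b$, then $\kappa>z$ on $(r_0,b)$. This keeps $z$ bounded and forces $r_0=0$. Since $\kappa<0<z$ near $R$, only two cases are possible:
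\begin{itemize}
\item[(i)] $\kappa<z$ on $(0,R)$;
\item[(ii)] $r_0=0$, and $\kappa-z$ changes from positive to negative at its only zero $a_*$.
\end{itemize}
By Lemma~\ref{L:test} and the remark after it, parts (a) and (b) follow once we show that (ii) holds exactly when the star is stable and $p_c>\rho_c/3$.

Assume (ii). Lemmas~\ref{L:lower} and \ref{L:core} give $3p>\rho$ on $(0,a_*)$, so $3p_c>\rho_c$ by (H2). On this interval $0<z<\kappa<q=O(r^2)$. We may therefore integrate Eq.~(\ref{E:Picone}) with $y=z$ over $(0,R)$. The result is $\mathcal{E}_\star\ge0$, with equality only for multiples of $\zeta_0$. But $D\zeta_0/\zeta_0=z/(\gamma q)<1$ near the center, so $\zeta_0\ge\text{const}\cdot r$ there and $\zeta_0$ is not admissible. Hence the star is stable.

Conversely, let the star be stable and $p_c>\rho_c/3$. If $r_0>0$, then $\zeta_0$ vanishes at $r_0$. Its extension by zero is admissible and has $\mathcal{E}_\star=0$ by integration by parts, contrary to stability. So $r_0=0$. As $\zeta_0$ is bounded,
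\[
\Pi\zeta_0'=\int_r^RQ\zeta_0\,dr=O(1/r)\qquad(r\to0).
\]
If $\zeta_0(0+)=0$, this gives $\zeta_0'=O(r)$ and $\zeta_0=O(r^2)$. Then $\zeta_0$ is admissible and $\mathcal{E}_\star[\zeta_0]=0$, which is again impossible. Hence $\zeta_0(0+)>0$, and
\[
z=\frac{\Pi\zeta_0'}{N\zeta_0}=O(r^4).
\]
Comparison with Eq.~(\ref{E:center}) shows that $\kappa>z$ for small $r$, so (ii) holds.

Part (c) follows from Lemmas~\ref{L:test}--\ref{L:core}, Eq.~(\ref{E:static}), and $0<x\le4\mu/f<2/15$.
\end{proof}

To see that case (a) occurs for causal matter, take
\[
p=\rho-\rho_s,\qquad \gamma p=\rho+p,\qquad \tfrac13<p_c/\rho_c\le\tfrac25,
\]
where $\rho_s>0$ is the surface density. The radius is finite because $4\pi\rho_sr^2/3\le\mu<4/9$, and (H1) and (H2) hold. It remains to prove that these stars are stable.

Put $\theta=p/(\rho+p)\le2/7$. Hydrostatic equilibrium makes $1-2\theta=\rho_s/(\rho+p)$ proportional to $e^{2\Phi}$, so $1-2\theta\ge3/(7E^2)$. Since $E(3-2E)\le9/8$, inequality (\ref{E:Buchdahl}) gives
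\[
1+2x\le\frac{81}{64E^2}<3(1-2\theta),\qquad\text{that is,}\qquad x<1-3\theta .
\]
Moreover, $q/f=xq/(\mu+q)\le3\theta x$ by (\ref{E:order}). From Eq.~(\ref{E:R}),
\begin{align*}
\frac{\mathcal{R}[8q]}{\varepsilon+q}&=x^2-4x+\frac{6q}{f}+16\theta x-24\theta+64\theta^2\\
&\le x^2-4x+34\theta x-24\theta+64\theta^2 .
\end{align*}
The last expression is convex in $x$. It equals $-8\theta(3-8\theta)<0$ at $x=0$ and $-3+16\theta-29\theta^2<0$ at $x=1-3\theta$. So $\mathcal{R}[8q]<0$, and Eq.~(\ref{E:Picone}) yields $\mathcal{E}_\star>0$. Each of these stars therefore supports an interval of stable throats.

The threshold also falls within the range expected for neutron stars. Sampling piecewise-polytropic equations of state, Podkowka, Mendes and Poisson \cite{PMP} found that $p_c=\rho_c/3$ is reached at the compactness
\[
M/R=0.262^{+0.011}_{-0.017}\qquad\text{(90\% interval)}.
\]
By that estimate, a star with $M=1.4M_\odot$ and $R=12$ km, for which $M/R\approx0.17$, admits no stable throat. The stars considered in Ref.~\cite{pK17}, with $M=2M_\odot$ and $R$ between 11 and 11.5 km, lie close to the threshold. If they admit stable throats, these are in the core.

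\section{Unstable solutions; other shell models}\label{S:other}

We finish by varying the two assumptions on the shell. First, one might prefer a shell with a real, subluminal speed of sound. Lemma~\ref{L:test} applies to any barotropic shell, with $\kappa$ taken from Eq.~(\ref{E:shell}). For $0\le\eta\le4$ the quadratic $x^2-\eta x+\eta$ is nonnegative, so $\kappa<0<z$. Thus every throat with
\[
-\tfrac12\le d\mathcal{P}/d\sigma\le\tfrac32
\]
is unstable. This range includes $0\le d\mathcal{P}/d\sigma\le1$, so the corresponding vacuum result of Ref.~\cite{PV95} extends to every star satisfying (H1).

Second, the shell might be \emph{permeable}, interacting with the fluid only through gravity. The pressure and four-velocity of the fluid are then continuous across the throat.

\begin{theorem}\label{T:perm}
For a star satisfying \textup{(H1)} and \textup{(H2)} and a permeable shell with $\mathcal{P}=\omega\sigma$, the wormhole is unstable for every $a_0>0$.
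\end{theorem}

\begin{proof}
In an even perturbation no fluid crosses the throat, so the even problem is unchanged. It has a growing mode unless $a_0<R$ and $\kappa(a_0)\ge z(a_0)$. We may therefore assume that $q>\mu$ and (\ref{E:core}) hold at $a_0$.

In an odd perturbation $\alpha=0$, and the linearized Lanczos equations again hold identically. Continuity of the pressure makes its Eulerian change vanish at $a_0$, so $\Delta p=\xi p'$ there. By Eq.~(\ref{E:Delta}), this is the boundary condition $\Pi\zeta'=Nqn\zeta$. The potential energy is thus $\mathcal{E}$ with $\kappa$ replaced by $qn$, and the kinetic form is $\int W\zeta^2dr$. The trial function $\zeta=1$ proves instability if
\begin{equation}\label{E:goal}
\int_{a_0}^RQ\,dr>(Nqn)(a_0).
\end{equation}

Let $k<3$ be the value of $\rho/p$ at $a_0$. By (H2), $\rho/p\ge k$ for $r\ge a_0$, and so
\[
-p'\ge4\pi r(\rho+p)(\rho/3+p)\ge4\pi r(1+k)(1+k/3)\,p^2 .
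\]
Integration gives
\[
p(r)\le\frac{p(a_0)}{1+\chi\,(r^2/a_0^2-1)},\qquad
\chi=\left.\frac{nf}{2}\,\frac{q+\varepsilon/3}{q+\mu}\right|_{a_0}.
\]
At $a_0$, inequalities (\ref{E:order}) and (\ref{E:core}) show that the last fraction lies between $1-n/6>43/45$ and $1$. Hence
\[
\frac12\cdot\frac{15}{16}\cdot\frac{43}{45}\,n(a_0)<\chi<\frac18 .
\]

Now $Q=4\pi r^2N(-p')\,[x+4-2q/(\mu+q)]$. The bracket is at least $5/2$ by (\ref{E:order}), and $r^5N$ increases by (\ref{E:DN}). Extending $p$ by zero beyond $R$, integrating by parts, and substituting $s=a_0/r$, we find
\[
\int_{a_0}^RQ\,dr\ge10\pi a_0^5N(a_0)\int_{a_0}^\infty\frac{3[p(a_0)-p(r)]}{r^4}\,dr
\ge\frac52\,\chi J\,(Nq)(a_0),
\]
where, by the Cauchy--Schwarz inequality,
\begin{align*}
J=\int_0^1\frac{3s^2(1-s^2)}{s^2+\chi(1-s^2)}\,ds
&\ge\frac{\left[\int_0^13s(1-s^2)\,ds\right]^2}{\int_0^13(1-s^2)[s^2+\chi(1-s^2)]\,ds}\\
&=\frac{45}{32(1+4\chi)}>\frac{15}{16}.
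\end{align*}
Therefore $\frac52\chi J>\frac{1075}{1024}\,n(a_0)$, which proves (\ref{E:goal}).
\end{proof}

\section{Conclusion}

Compact stars can indeed yield radially stable thin-shell wormholes with $\mathcal{P}=\omega\sigma$, as proposed in Ref.~\cite{pK17}, and this remains true when the stellar matter is allowed to move. For stars satisfying (H1) and (H2), it is necessary and sufficient that the star be radially stable and that $p_c>\rho_c/3$. The stable throats fill one interval of radii in the core, and all of them become unstable if the fluid can pass through the shell. For the Hayward model, inequality (\ref{E:Hayward}) gives the entire stability region.

These results concern linear, spherically symmetric perturbations only. They do not imply nonradial stability. The stable shells of Theorem~\ref{T:main} have $d\mathcal{P}/d\sigma<0$, and even ordinary self-gravitating fluid shells have been found to possess growing nonradial modes \cite{PSP}.

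\end{document}
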